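\documentclass[12pt, a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\title{1-Factorizations of Regular Multigraphs\\ without Small Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\step}[1]{\begin{center}Step~#1.\end{center}}

\begin{document}

\maketitle

\begin{abstract} Let $n$ be large and even, and let $L=(\log n)^{100}$. We prove that a $d$-regular multigraph of order $n$ with multiplicity at most $d/(2L)$ is 1-factorizable if every cut with at least $L$ vertices on each side has at least $dL/2$ edges. Neither density nor expansion is assumed, and the degree may be polylogarithmic in $n$. We deduce that the multigraph 1-factorization conjecture of Plantholt and Tipnis holds, with its exact degree bound, for all orders and multiplicities once the degree exceeds an absolute constant. The conjecture therefore has at most finitely many exceptions. \end{abstract}

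\section{Introduction}

The 1-Factorization Conjecture was published by Chetwynd and Hilton \cite{ch} in 1985. To state it, let $h(n)=2\lceil n/4\rceil-1$. For even $n$ this is the largest odd integer not exceeding $n/2$.

\begin{conjecture} A regular simple graph of even order $n$ and degree at least $h(n)$ is 1-factorizable. \label{simple} \end{conjecture}

Plantholt and Tipnis \cite{pt} proposed a version for multiplicity $r$, with the degree bound $rn/2$. We use the slightly stronger form recorded in \cite{ps}.

\begin{conjecture} A regular multigraph of even order $n$, multiplicity at most $r$ and degree at least $rh(n)$ is 1-factorizable. \label{multi} \end{conjecture}

The obstruction behind these bounds is a small cut. Every 1-factor crosses every cut whose sides are odd, so in a 1-factorizable graph of degree $d$ such cuts have at least $d$ edges. For $n\equiv 2 \pmod 4$, Vaughan \cite{vaughan} describes a multigraph of degree $rh(n)-1$, built on two disjoint cliques, in which this fails.

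Conjecture \ref{simple} was proved asymptotically by Perkovi\'c and Reed \cite{pr} and by H\"aggkvist (unpublished). Vaughan \cite{vaughan} extended this to multigraphs:

\begin{theorem} Fix $r$ and $\epsilon>0$. If $n$ is even and large enough in terms of $r$ and $\epsilon$, then regular multigraphs of order $n$, multiplicity at most $r$ and degree at least $(1+\epsilon)rn/2$ are 1-factorizable. \label{vaughan} \end{theorem}

Csaba, K\"uhn, Lo, Osthus and Treglown \cite{cklot} then proved Conjecture \ref{simple} for large $n$. Plantholt and Shan \cite{ps} lowered the bound in Theorem \ref{vaughan} to $r(n/2+18)$, for $n$ larger than an absolute constant. Very recently Chen, Folz and Shan \cite{cfs} proved the Overfull Conjecture for large graphs. For large regular simple graphs they show that small odd cuts are the only obstruction when $d\ge 2\lfloor n/10\rfloor$, and that this is false for smaller $d$. Their paper also treats multigraphs.

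Our main result has no density hypothesis. It says that, at any degree from polylogarithmic upwards, it is enough for the cuts to exceed $d$ by a polylogarithmic factor.

\begin{theorem} There is an $n_0$ with the following property. Let $n\ge n_0$ be even, let $L=(\log n)^{100}$, and let $G$ be a $d$-regular multigraph of order $n$ with multiplicity at most $d/(2L)$. If every cut of $G$ with at least $L$ vertices on each side has at least $dL/2$ edges, then $G$ is 1-factorizable. \label{main} \end{theorem}

By Vaughan's example, the bound $dL/2$ is best possible up to the factor $L$. We have not tried to optimize the exponent. The hypotheses hold whenever the multiplicity is at most $r$ and $d\ge r(n/2+L)$, so Theorem \ref{main} contains Theorem \ref{vaughan}. They also hold for many graphs of diameter about $n/d$, and for very weak expanders:

\begin{corollary} Let $G$ be a $d$-regular simple graph of even order $n\ge n_0$, with second largest eigenvalue $\lambda_2$. If $d-\lambda_2\ge 3(\log n)^{100}$, then $G$ is 1-factorizable. \label{spectral} \end{corollary}

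Ferber and Jain \cite{fj} obtained this conclusion when all the nontrivial eigenvalues have absolute value at most $d^{1-\epsilon}$. Unlike ours, their result also covers large constant degrees.

Our second theorem reduces Conjecture \ref{multi} to finitely many multigraphs.

\begin{theorem} There is an absolute constant $d_0$ such that, for all $r$ and all even $n$, every regular multigraph of order $n$, multiplicity at most $r$ and degree at least $\max\{rh(n),d_0\}$ is 1-factorizable. \label{cofinite} \end{theorem}

In view of \cite{cfs}, we claim no priority for the case of large order, although our proof of it is independent. The point of Theorem \ref{cofinite} is that one constant serves for all $r$ and all $n$, including small $n$. We do not prove Conjecture \ref{multi} in full: degrees below $d_0$ remain open, and our argument gives no value for $d_0$. Nor do we know whether $L$ can be replaced by a constant in Theorem \ref{main}.

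We prove Theorem \ref{main} by decomposing $G$ into about $\log^2n$ regular bipartite graphs. The idea of using many random bipartitions comes from \cite{fj}. In place of expansion we use a theorem of R\"acke \cite{racke}, which reduces a flow problem to a laminar family of cuts. The greedy pairing along this family in Section \ref{keysection} is also used in \cite{ho}, and the way we shorten cycles there resembles the absorbers of \cite{bklo}. Connectivity under vertex sampling, the subject of Lemma \ref{sampling}, was studied in \cite{cghk}. For Theorem \ref{cofinite} we colour a small cut before its two sides, as in \cite{cklot,cfs}, and we use the alternating paths of length five from \cite{pr,vaughan}.

\section{Preliminaries}

From now on graphs may have parallel edges, but no loops. For $S\subseteq V=V(G)$, let $\partial S$ be the set of edges with exactly one end in $S$, and let $e(S)$ be the number of edges inside $S$. A subscript indicates a graph other than $G$. The cut $\partial S$ is \emph{odd} if $|S|$ is odd, and \emph{nontrivial} if both sides have more than one vertex. For $f:V\to\mathbb R$ we write $f(S)=\sum_{v\in S}f(v)$. The indicator of a set $S$ or a vertex $v$ is $\one_S$ or $\one_v$. A family of sets is \emph{laminar} if any two members are nested or disjoint. An edge-colouring is \emph{equalized} if the sizes of its classes differ by at most one.

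We need the theorems of K\"onig and Vizing, with an observation of McDiarmid \cite{mcd}, and standard consequences of Hall's theorem and the max-flow min-cut theorem.

\begin{theorem} A graph with maximum degree $\Delta$ and multiplicity at most $r$ has an equalized edge-colouring with $k$ colours for every $k\ge\Delta+r$. If it is bipartite, the same holds for every $k\ge\Delta$. \label{colour} \end{theorem}

\begin{lemma} A simple bipartite graph with $a$ vertices in each part and minimum degree at least $a/2$ has a 1-factor. \label{hall} \end{lemma}

\begin{lemma} Let $b$ be an integer function with sum zero on the vertices of a digraph. If at least $b(S)$ arcs leave $S$ for every vertex set $S$, then there is a set of arcs $u\to v$ whose vectors $\one_u-\one_v$ sum to $b$. \label{flow} \end{lemma}

The next theorem is due to R\"acke \cite{racke}; see \cite{hmr} for this formulation and for better bounds.

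\begin{theorem} Every connected graph of order $n$ has a laminar family $\cL$ of nonempty proper vertex sets with the following property. If $b(V)=0$ and $|b(S)|\le|\partial S|$ for all $S\in\cL$, then $|b(S)|=O(\log^3n)\,|\partial S|$ for all $S\subseteq V$. \label{racke} \end{theorem}

We use the Chernoff bounds and Azuma's inequality \cite{as}. The latter says that a martingale with steps bounded by $a_1,a_2,\dots$ deviates from its mean by $x$ or more with probability at most $2\exp(-x^2/2\sum a_i^2)$. It applies to a function of independent variables if changing the $i$th variable changes the value by at most $a_i$. It also applies, with $m$ steps and $a_i=2$, to a function of a random permutation of $m$ points that changes by at most 2 under a transposition.

An event is \emph{very likely} if it fails with probability $\exp(-\Omega(\log^2n))$. Polynomially many very likely events are very likely to hold together.

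\begin{lemma} Let $J$ be a $\lambda$-edge-connected graph with at most $n$ vertices, and let $\mu=O(\lambda/\log^2n)$. For each nonempty proper $S\subset V(J)$, take an event of probability at most $2\exp(-\Omega(|\partial_JS|/\mu))$. Then it is very likely that none of these events occurs. \label{karger} \end{lemma}

\begin{proof} Karger \cite{karger} proved that $J$ has at most $n^{2a}$ cuts of size at most $a\lambda$, for each $a\ge1$. So the sum of the probabilities is at most $\sum_{a\ge1}4n^{2a+2}\exp(-\Omega(a\log^2n))$. \end{proof}

Two further results are needed only for graphs of bounded order. The first is due to Edmonds \cite{edmonds}. The second collects results on bricks and braces from \cite{elp,lovasz}.

\begin{theorem} Let $\omega$ be a nonnegative edge-weighting of a graph of even order, with weight 1 at every vertex. Then $\omega$ is a convex combination of 1-factors if and only if every odd cut has weight at least 1. \label{edmonds} \end{theorem}

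\begin{theorem} Let $\Gamma$ be a connected simple graph on at least six vertices in which every edge lies in a 1-factor. Suppose that every nontrivial odd cut contains more than one edge of some 1-factor.
\begin{enumerate}[(i)]
\item If $\Gamma$ is bipartite, deleting any two vertices from each part leaves a graph with a 1-factor.
\item If $\Gamma$ is not bipartite, deleting any two vertices leaves a graph with a 1-factor. If moreover $\Gamma$ is not the Petersen graph, every integer edge-weighting with the same weight at all vertices is an integer combination of 1-factors.
\end{enumerate} \label{lovasz} \end{theorem}

\section{Proof of Theorem \ref{main}} \label{mainsection}

In this section and the next, $G$ satisfies the hypotheses of Theorem \ref{main}, $r\le d/(2L)$ is its multiplicity, and $n$ is large. All implied constants are absolute. Put
\[ \ell=\log n,\qquad t=\lceil\ell^2\rceil,\qquad \rho=\ell^{-13},\qquad \epsilon=\ell^{-18},\qquad N=\lceil\epsilon d\rceil. \]
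We have $d\ge2L$. If $|S|\le L$, each vertex of $S$ sends at least $d-rL\ge d/2$ edges out of $S$. Hence for every $S\subseteq V$,
\begin{equation} |\partial S|\ge \tfrac d2\min\{|S|,\,n-|S|,\,L\}. \label{cuts} \end{equation}

Take a maximum cut $(X,Y)$ of $G$, with $|X|-|Y|=2s\ge0$. Let $\sigma$ equal $1$ on $X$ and $-1$ on $Y$. Let $H$ be the graph of edges between $X$ and $Y$. Switching the sides of all vertices in a set $S$ cannot enlarge the cut, so
\begin{equation} |\partial_HS|\ge|\partial S|/2. \label{half} \end{equation}
The edges outside $H$ are called \emph{inner}, and $\sigma(e)$ denotes the common sign of the ends of an inner edge $e$. By regularity, $e(X)-e(Y)=sd$.

Let $\cL$ be given by Theorem \ref{racke}; it has at most $2n$ members. Order $V$ so that every member of $\cL$ is an interval. Partition $V$ into intervals, called \emph{groups}, of even sizes between 8 and 14. For $S\in\cL$ and $e\in\partial S$, let $u_e$ be the end of $e$ in $S$. Let $F_S$ be the set of inner edges in $\partial S$ whose earlier end is in $S$.

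If $e(Y)<N$, we call the edges inside $Y$ \emph{exceptional}, together with an arbitrary set of $e(Y)$ edges inside $X$. Otherwise no edge is exceptional. List the remaining edges inside $X$ in the order of their earlier ends, and do the same for $Y$. The first list is longer than the second by $sd$, and each list is empty or has at least $N$ entries. Cut the lists into \emph{blocks} of between $N$ and $2N$ consecutive edges. There are at most $n/\epsilon$ blocks.

A \emph{scheme} consists of
\begin{itemize}
\item functions $\chi_1,\dots,\chi_t:V\to\{1,-1\}$, each with sum zero on every group;
\item two distinct indices $\alpha(e),\beta(e)\in\{1,\dots,t\}$ for each edge $e$;
\item a set of \emph{marked} edges.
\end{itemize}
The index $j$ is \emph{admissible} for an edge $uv$ if $\chi_j(u)\ne\chi_j(v)$. The two \emph{$j$-halves} are the sets on which $\sigma\chi_j$ equals $1$ and $-1$. So $j$ is admissible for an edge of $H$ when its ends lie in the same $j$-half, and for an inner edge when they lie in different $j$-halves.

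For $i<j$, an \emph{$ij$-cell} is the intersection of an $i$-half with a $j$-half. On such a cell $Q$ we define a digraph $\vec Q$. An edge $xy$ of $H[Q]$ with $x\in X$ gives the arc $x\to y$ if its pair $(\alpha,\beta)$ is $(j,i)$, and the arc $y\to x$ if its pair is $(i,j)$. Other edges give no arc.

The scheme is \emph{good} if it has the following properties.
\begin{enumerate}[(G1)]
\item Every pattern of signs on four vertices is taken by some $\chi_j$. Both $\alpha(e)$ and $\beta(e)$ are admissible for every edge $e$.
\item If $F$ is a block or the set of edges at a vertex, then for each $j$ the number of $e\in F$ with $\alpha(e)=j$ is within $\epsilon|F|$ of $|F|/t$. For all $i\ne j$, each block has at least $3\epsilon N$ marked edges with $(\alpha,\beta)=(i,j)$.
\item If $S\in\cL$ or $|S|=1$, at most $2\rho|\partial S|$ edges of $\partial S$ are marked.
\item If $S\in\cL$, $|\partial S|\ge dL/2$ and $K$ is a $j$-half, then up to errors of at most $\epsilon|\partial S|$,
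\[ \sum_{\substack{e\in\partial S\\ \alpha(e)=j,\ u_e\in K}}\sigma(u_e)=\frac1{2t}\sum_{e\in\partial S}\sigma(u_e),\qquad \sum_{\substack{e\in F_S\\ \alpha(e)=j}}\sigma(e)=\frac1t\sum_{e\in F_S}\sigma(e). \]
\item For every cell $Q$ and every $S\subseteq Q$ there is a set $\tilde S\subseteq V$ with $\tilde S\cap Q=S$ such that at least $\ell^{-13/2}|\partial\tilde S|$ arcs of $\vec Q$ leave $S$.
\end{enumerate}

We choose a scheme at random. Independently for each $j$ and each group, let the restriction of $\chi_j$ to the group be uniform among the functions with sum zero. Since groups have at least eight vertices, any pattern on at most four vertices has probability $\Omega(1)$. Give each edge $e$ an independent random ordering of the indices. Let $\alpha(e),\beta(e)$ be the first two admissible indices in it, or the first two indices if fewer than two are admissible. Finally, mark each edge independently with probability $\rho$.

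The main point is that cells inherit the connectivity of $G$.

\begin{lemma} Fix $i<j$ and two signs, and let $Q$ be the corresponding $ij$-cell. It is very likely that for every $S\subseteq Q$ there is a set $\tilde S\subseteq V$ with $\tilde S\cap Q=S$ and $|\partial\tilde S|=O(\ell^2)\,|\partial_{H[Q]}S|$. \label{sampling} \end{lemma}

\begin{proof} Put $q=\ell^{-2}$. Independently of everything else, let each group nominate a uniformly random member with probability $q$. Let $Z$ be the set of nominees that lie in $Q$. Each vertex is in $Z$ with probability between $q/56$ and $q/32$, and has degree between $d/2$ and $d$ in $H$. The groups contribute independently, and each contributes at most $r$ edges between a given vertex and $Z$. So by the Chernoff bounds it is very likely that
\begin{equation} \text{every vertex has between $qd/200$ and $qd/16$ edges of $H$ to $Z$.} \label{zdeg} \end{equation}

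Condition on a set $Z$ satisfying (\ref{zdeg}). The groups are still independent. Also any two vertices both lie in $Q$ with conditional probability $\Omega(1)$. Indeed, in a group that meets $Z$ we have only conditioned on one vertex being in $Q$. In a group that misses $Z$, the condition is implied by the absence of a nominee, which has probability $1-q$ and is independent of $Q$.

Define a random map $\pi:V\to Z$ as follows. It fixes $Z$ pointwise. Each $v\notin Z$ independently chooses a uniformly random edge of $H$ from $v$ to $Z$, and $\pi(v)$ is the other end. Given $Z$, this map is independent of $Q$. By (\ref{zdeg}), each fibre has expected size at least $(d/2-qd/16)\cdot16/(qd)\ge7/q$. So it is very likely that all fibres have at least $\ell^2$ vertices. In that case, by (\ref{cuts}) and (\ref{half}), contracting the fibres in $H$ gives a $(d\ell^2/4)$-edge-connected graph.

Fix such a $\pi$, and let $U$ be a union of fibres. The expected number of edges of $\partial_HU$ with both ends in $Q$ is $\Omega(|\partial_HU|)$. A group affects at most $14d$ of these edges, and each edge is affected by at most two groups. By Azuma's inequality, the number is less than half its mean with probability at most $2\exp(-\Omega(|\partial_HU|/d))$. By Lemma \ref{karger} it is very likely that
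\begin{equation} |\partial_HU|=O\big(|\partial_{H[Q]}(U\cap Q)|\big)\quad\text{for every union $U$ of fibres.} \label{fibres} \end{equation}

By Markov's inequality, it is therefore very likely that $Q$ and $Z$ satisfy (\ref{zdeg}) and that, given $Q$ and $Z$, the map $\pi$ satisfies (\ref{fibres}) with probability more than $1/2$. Fix such $Q$ and $Z$. Let $S\subseteq Q$ and $x=|\partial_{H[Q]}S|$, and put
\[ U=\pi^{-1}(S\cap Z),\qquad W=(U\cap Q)\mathbin{\triangle}S. \]
A vertex lies in $W$ only if its chosen edge is in $\partial_{H[Q]}S$, so the expectation of $|W|$ is at most $400x/(qd)$. Hence some $\pi$ satisfies both (\ref{fibres}) and $|W|\le800x/(qd)$. For this $\pi$ we have $|\partial_HU|=O(x+d|W|)=O(x/q)$. The set $\tilde S=U\mathbin{\triangle}W$ meets $Q$ in $S$, and $|\partial\tilde S|\le2|\partial_HU|+d|W|=O(x/q)$. \end{proof}

\begin{lemma} There is a good scheme. \label{scheme} \end{lemma}

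\begin{proof} We show that each property is very likely. For (G1), a given pattern is avoided by all the $\chi_j$ with probability $\exp(-\Omega(t))$. If no pattern is avoided, every edge has at least two admissible indices. Property (G3) follows from (\ref{cuts}) and the Chernoff bounds.

For (G2), fix a set $F$ of at least $N$ edges. Among any $k$ groups there is one that meets at most $\min\{2|F|/k,\,196rk\}\le20\sqrt{r|F|}$ of the edges of $F$ lying within their union. So we can order the groups in such a way that each has at most $20\sqrt{r|F|}$ edges of $F$ to itself and to earlier groups. Reveal the groups in this order, each together with the orderings and marks of those edges.

Given the past, the pair $(\alpha,\beta)$ of an edge about to be revealed is uniformly distributed. For an edge to an earlier group this holds because its admissible indices form a uniformly random set. For an edge inside the group it holds by symmetry between the indices. So each count in (G2), minus its mean, is the final value of a martingale. The step bounds have sum $|F|$ and are each at most $20\sqrt{r|F|}$. A deviation of $\epsilon|F|$ thus has probability at most
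\[ 2\exp\big(-\epsilon^2\sqrt{|F|/r}\,/40\big)\le2\exp(-\ell^5/40). \]
The means are $|F|/t$ and $\rho|F|/(t(t-1))$, and $\rho/t^2\ge4\epsilon$. This gives (G2).

In (G4), the right-hand sides are the expectations of the left-hand sides. This is because the distribution of the scheme is invariant under permuting the indices and under negating any $\chi_j$. A group affects at most $14d$ terms, each term is affected by at most two groups, and the ordering given to an edge affects one term. By Azuma's inequality the error exceeds $\epsilon|\partial S|$ with probability $\exp(-\Omega(\epsilon^2L))$.

For (G5), fix $\chi_1,\dots,\chi_t$ so that the conclusion of Lemma \ref{sampling} holds for all cells. By (\ref{cuts}), each $H[Q]$ is then $\Omega(d/\ell^2)$-edge-connected. Both $i$ and $j$ are admissible for every edge of $H$ inside an $ij$-cell $Q$. So each edge of $\partial_{H[Q]}S$ independently gives an arc leaving $S$ with probability at least $1/t^2$. By the Chernoff bounds and Lemma \ref{karger}, it is very likely that every $S\subseteq Q$ is left by at least $|\partial_{H[Q]}S|/(2t^2)=\Omega(\ell^{-6})|\partial\tilde S|$ arcs. \end{proof}

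The rest of the argument is deterministic, and is postponed to Section \ref{keysection}.

\begin{lemma} If there is a good scheme, then $G$ is an edge-disjoint union of $t$ regular bipartite spanning subgraphs. \label{key} \end{lemma}

\begin{proof}[Proof of Theorem \ref{main}] Lemmas \ref{scheme} and \ref{key} decompose $G$ into regular bipartite spanning subgraphs. Each of these is 1-factorizable by Theorem \ref{colour}. \end{proof}

\begin{proof}[Proof of Corollary \ref{spectral}] Since $\lambda_2\ge-1$, we have $d\ge2L$. Let $L\le|S|\le n/2$. If $|S|\le d/2$, then $|\partial S|\ge d|S|/2\ge dL/2$. Otherwise the standard eigenvalue bound gives $|\partial S|\ge(d-\lambda_2)|S|/2\ge dL/2$. So Theorem \ref{main} applies. \end{proof}

\section{Proof of Lemma \ref{key}} \label{keysection}

We shall distribute the edges among $t$ \emph{classes}, putting an edge in class $j$ only if $j$ is admissible for it. Each class is then bipartite, and the task is to make it regular. Initially each edge $e$ is in class $\alpha(e)$. There are four steps.

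\begin{enumerate}[{Step} 1.]
\item We move a few inner edges, so that each class has exactly its share of every block.
\item We show that the errors in the degrees of class $j$ cancel on each $j$-half, and nearly cancel on its intersection with any member of $\cL$.
\item We express these errors as sums of small transfers, each between two classes and within one cell.
\item We carry out the transfers by moving edges of $H$.
\end{enumerate}

\step{1}

Consider the sequence of period $d$ whose first $d$ terms are $1,2,\dots,t,1,2,\dots$. Let $D_j$ be the number of times that $j$ occurs in a period. Then $\sum_jD_j=d$ and $|D_j-d/t|\le1$. Among any $m$ consecutive terms, $j$ occurs $mD_j/d+O(1)$ times. Our aim is to make class $j$ regular of degree $D_j$.

Write this sequence alongside each of the two lists, starting from the first term. The \emph{quota} of $j$ in a block is the number of times that $j$ is written beside that block. By (G2), the number of edges of class $j$ in a block is within $3\epsilon N$ of the quota. While some class $i$ exceeds its quota in the block and some class $j$ falls short, move a marked edge of the block with $(\alpha,\beta)=(i,j)$ from class $i$ to class $j$. By (G2) there are enough such edges, so all quotas can be met.

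Pair each exceptional edge in $Y$ with one in $X$. By (G1), each pair can be put in a class that is admissible for both of its edges.

Write $\sigma_j(F)$ for the sum of $\sigma(e)$ over the inner edges $e\in F$ that are now in class $j$. The exceptional pairs cancel, and the lengths of the lists differ by $s$ periods. Therefore
\begin{equation} \sigma_j(E(G))=sD_j. \label{exact} \end{equation}

\step{2}

Let $d_j(v)$ be the degree of $v$ in class $j$, and put
\[ f_j(v)=\sigma(v)\,(d_j(v)-D_j). \]
Clearly $\sum_jf_j=0$. We claim that for each $j$-half $K$,
\begin{equation} f_j(K)=0\qquad\text{and}\qquad|f_j(S\cap K)|=O(\rho)\,|\partial S|\quad\text{for all }S\in\cL. \label{errors} \end{equation}

Note that $\sigma\one_K=(\sigma\pm\chi_j)/2$, and in particular $\sigma(K)=s$. An edge of $H$ in class $j$ contributes nothing to $\sum_{v\in K}\sigma(v)d_j(v)$. An inner edge $e$ in class $j$ has exactly one end in $K$, and contributes $\sigma(e)$. So $f_j(K)=0$ by (\ref{exact}).

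Only marked and exceptional edges have been moved, and there are at most $2N$ exceptional edges. By (G2) and (G3), $|f_j(v)|=O(\rho d)$ for all $v$. As $f_j(K)=0$, this gives $|f_j(S\cap K)|=O(\rho d)\min\{|S|,n-|S|\}$. By (\ref{cuts}), the claim follows if the minimum is at most $L$.

So we may assume that $|\partial S|\ge dL/2$. We write $\approx$ for equality up to $O(\rho)|\partial S|$. By (G3), the estimates in (G4) remain true up to this error when $\alpha(e)$ is replaced by the present class of $e$. They also remain true when $1/t$ is replaced by $D_j/d$.

Let $I$ be the set of inner edges with both ends in $S$. Then $I\cup F_S$ is the set of inner edges whose earlier end is in the interval $S$. Apart from exceptional edges, it consists of a run of consecutive entries from each list. Each run is a union of blocks together with at most $4N$ further edges, so
\[ \sigma_j(I\cup F_S)=\frac{D_j}d\sum_{e\in I\cup F_S}\sigma(e)+O(N). \]
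Subtracting the second estimate in (G4) gives $\sigma_j(I)\approx(D_j/d)\sum_{e\in I}\sigma(e)$. Adding the first estimate in (G4), which accounts for the edges of $\partial S$, we obtain
\[ \sum_{v\in S\cap K}\sigma(v)d_j(v)\approx\frac{D_j}{2d}\Big(2\sum_{e\in I}\sigma(e)+\sum_{e\in\partial S}\sigma(u_e)\Big)=\frac{D_j\,\sigma(S)}2. \]
The equality holds because $G$ is $d$-regular. On the other hand, the interval $S$ splits at most two groups, so $|\chi_j(S)|\le14$. Hence $D_j\,\sigma(S\cap K)=D_j\,\sigma(S)/2+O(d)$. Since $d=O(\rho)|\partial S|$, this proves (\ref{errors}).

\step{3}

We shall find integer functions $f_{ij}=-f_{ji}$ on $V$, for $i\ne j$, such that $f_j=\sum_{i\ne j}f_{ji}$ and, for $i<j$ and every $ij$-cell $Q$,
\begin{equation} f_{ji}(Q)=0\qquad\text{and}\qquad|f_{ji}(S\cap Q)|=O(t\ell\rho)\,|\partial S|\quad\text{for all }S\in\cL. \label{transfer} \end{equation}

Fix $j$ and a $j$-half $K$. On each $v\in K$ place $|f_j(v)|$ tokens with the sign of $f_j(v)$. Go through the members of $\cL\cup\{V\}$ in order of increasing size. In each, pair unpaired tokens of opposite signs for as long as possible. All tokens are eventually paired, as $f_j(K)=0$, and exactly $|f_j(S\cap K)|$ pairs are separated by $S\in\cL$. Regard each pair as an arc $u\to v$ from its positive token to its negative token. Give this arc the \emph{label} $j$ and the \emph{value} $\one_u-\one_v$. These arcs are auxiliary, and need not be edges of $G$.

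Do this for all $j$ and $K$. The arcs labelled $j$ have total value $f_j$, and each has both ends in one $j$-half. By (\ref{errors}), each $S\in\cL$ separates the ends of $O(t\rho)|\partial S|$ arcs. Since $\sum_jf_j=0$, the arcs can be partitioned into directed cycles, each of length at most $n$.

We now shorten the cycles in rounds. In a round, split each cycle into pairs of consecutive arcs, leaving one arc over if its length is odd. For a pair $u\to v\to w$, use (G1) to choose $i$ such that $u,v,w$ lie in one $i$-half. Change both labels to $i$. Then replace the pair by the arc $u\to w$ with label $i$, or delete it if $u=w$. This replacement preserves the total value of each label, and does not increase the number of arcs separated by any set. Every arc still has both ends in one half belonging to its label. After $\lceil\log_2n\rceil$ rounds no arcs remain.

Let $f_{ji}$ be the total value of the arcs whose label was changed from $j$ to $i$, minus that of the arcs whose label was changed from $i$ to $j$. The total value of label $j$ has gone from $f_j$ to zero, so $f_j=\sum_{i\neq j}f_{ji}$. Each arc counted in $f_{ji}$ has both ends in one $ij$-cell. In each round, $O(t\rho)|\partial S|$ of these arcs are separated by $S\in\cL$. This gives (\ref{transfer}).

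\step{4}

Fix $i<j$ and an $ij$-cell $Q$, and put $b=f_{ji}\one_Q$. Given $S\subseteq Q$, take $\tilde S$ as in (G5). By (\ref{transfer}) and Theorem \ref{racke},
\[ b(S)=b(\tilde S)\le O(\ell^3\cdot t\ell\rho)\,|\partial\tilde S|=O(\ell^{-7})\,|\partial\tilde S|. \]
So at least $b(S)$ arcs of $\vec Q$ leave $S$. By Lemma \ref{flow}, some set of arcs of $\vec Q$ has total value $b$. Move each corresponding edge $e$ from class $\alpha(e)$ to class $\beta(e)$. By the definition of $\vec Q$, each move subtracts the value of its arc from $f_j$ and adds it to $f_i$. Altogether $f_j$ decreases by $f_{ji}\one_Q$, and $f_i$ decreases by $f_{ij}\one_Q$.

Different choices of $i$, $j$ and $Q$ involve disjoint sets of edges, and none of these edges was moved in Step~1. We can therefore make all the moves at once, after which every $f_j$ is zero. Class $j$ is now $D_j$-regular, and $\chi_j$ is a bipartition of it. \qed

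\section{Proof of Theorem \ref{cofinite}}

Let $h=h(n)$, and let $G$ be $d$-regular of even order $n$, with multiplicity at most $r$ and $d\ge rh$. The smaller side $S$ of an odd cut has at most $h$ vertices, so
\begin{equation} |\partial S|\ge|S|\big(d-r(|S|-1)\big)=d+(|S|-1)(d-r|S|)\ge d. \label{odd} \end{equation}
Theorem \ref{cofinite} follows at once from the next two lemmas.

\begin{lemma} If $n$ exceeds an absolute constant, then $G$ is 1-factorizable. \label{large} \end{lemma}

\begin{lemma} For each even $n$, if $d$ is large enough in terms of $n$, then $G$ is 1-factorizable. \label{small} \end{lemma}

\begin{proof}[Proof of Lemma \ref{large}] Put
\[ L=(\log n)^{100},\qquad\delta=1/(8L),\qquad\gamma=n^{-1/4},\qquad D=\lceil\delta d\rceil,\qquad m=d-D. \]
We may assume that Theorem \ref{main} does not apply, so that $G$ has a small cut. We colour this cut with $d$ colours, of which $D$ are \emph{reserved} and $m$ are \emph{ordinary}. On each side we then complete the ordinary colours directly, and the reserved colours by Theorem \ref{main}.

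\step{1}

Let $F=\partial S$ be a smallest cut with at least $L$ vertices on each side, where $|S|\le n/2$. Then $|S|(d-r|S|)\le|F|<dL/2$. This forces $|S|>d/(2r)$, and then $|S|>d/r-L$. As $d/r\ge n/2-1$, both $|S|$ and $d/r$ are $n/2+O(L)$. By minimality, the bipartite graph $F$ has maximum degree $\Delta(F)\le d/2$.

If $|S|$ is odd and some vertex meets at least $2d/5$ edges of $F$, move one such vertex to the other side, and update $S$ and $F$. Now $|F|\le dL$, and we are in one of two cases.

\emph{The even case: $|S|$ is even and $\Delta(F)\le3d/5$.} Here $|F|$ is even. Moving a vertex $v$ would give an odd cut with $|F|+d-2d_F(v)$ edges, so $\Delta(F)\le|F|/2$ by (\ref{odd}). If $|F|\le2m$, Theorem \ref{colour} partitions $F$ into matchings of size two. Otherwise take an equalized colouring with $k=\lfloor3d/5\rfloor$ colours. Each class has at least three edges, since $2m\ge3k$. Pair up the classes of odd size. From each pair take two disjoint edges, one from each class, and give them a new colour. Either way, all classes are even and at most $m$ colours are used. Reserve $D$ unused colours, and put $F_0=\emptyset$.

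\emph{The odd case: $|S|$ is odd and $\Delta(F)<2d/5$.} Here $|F|\ge d$ and $|F|\equiv d\pmod2$. Take an equalized colouring with $\lfloor d/2\rfloor$ colours; each class has at least two edges. Give one edge of each even class a new colour. There are now at most $d$ classes, all odd, and their number has the parity of $d$. While there are fewer than $d$, take a class with at least three edges and give two of its edges a new colour each. We end with $d$ odd classes, of which at least $d/2$ are single edges.

Let $F_1$ be the set of these single edges. If some vertex $w$ meets $D$ of them, let $F_0$ consist of $D$ such edges. Otherwise $w$ is undefined. We then take an equalized colouring of $F_1$ with $D$ colours, whose classes have at least $1/(3\delta)$ edges each, and choose a set $F_0$ of $D$ edges from $\lceil3\delta D\rceil$ of these classes. Reserve the colours that $F_0$ has in the colouring of $F$.

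In both cases, each colour is on at most $3L$ edges of $F$, and their number has the parity of $|S|$. Every vertex other than $w$ meets at most $4\delta D$ edges of $F_0$. It remains to extend the colouring to each side separately. From now on $S$ denotes either side.

\step{2}

Let $U$ be the set of vertices in $S$ that meet at least $d/\sqrt n$ edges of $F$, and let $T=S\setminus U$. Then $|U|\le L\sqrt n$, and $w\in U$ if $w\in S$. We shall colour edges incident with $U$ until every ordinary colour appears at every vertex of $U$. Throughout, a vertex of $T$ meets at most $d/\sqrt n+r|U|=O(\gamma d)$ coloured edges. Also a colour appears at no more than $3L+2|U|=O(\gamma n)$ vertices of $S$.

If $w\in S$, first give the at most $r|U|$ edges from $w$ to $U$ distinct colours, each missing at both ends of its edge. This is possible because any two vertices have at least $d/5$ common missing colours in the odd case. The colours used are ordinary, as all reserved colours appear at $w$.

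Now take each $u\in U$ in turn. The number $a$ of ordinary colours missing at $u$ is at least $m-3d/5-r|U|\ge d/3$. The number of uncoloured edges at $u$ equals the number of all missing colours, and at least $a$ of these edges go to $T$. For $u=w$ this is because none goes to $U$. For $u\ne w$ it is because $u$ misses at least $(1-4\delta)D\ge r|U|$ reserved colours. Choose $a$ of these edges. Each of them has $O(\gamma d)$ colours present at its other end, and each colour is present at the other end of $O(\gamma nr)=O(\gamma d)$ of them. By Lemma \ref{hall} we can give them the $a$ missing ordinary colours.

For an ordinary colour $c$, let $W_c$ be the set of vertices of $T$ at which $c$ now appears. By the parity condition of Step~1, $|T\setminus W_c|$ is even.

\step{3}

We next find edge-disjoint 1-factors of the graphs $G[T\setminus W_c]$. All degrees in $G[T]$ are $d-O(\gamma d)$, and $r|T|=d+O(\gamma d)$. So if $A,B\subseteq T$ are disjoint and have at least $\delta^2n$ vertices each, at least $0.9\,r|A||B|$ edges join them.

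Form a subgraph $R$ by choosing each edge of $G[T]$ independently with probability $\delta+\gamma$. By the Chernoff bounds we may assume the following.
\begin{enumerate}[(i)]
\item All degrees in $G[T]-R$ lie between $m-O(\gamma d)$ and $m-r$.
\item $R$ has minimum degree at least $3\delta d/4$, and has at least $\delta r|A||B|/2$ edges between any $A$ and $B$ as above.
\end{enumerate}
By (i) and Theorem \ref{colour}, $G[T]-R$ splits into $m$ matchings, each missing $O(\gamma n)$ vertices. Assign these to the ordinary colours by a random bijection. Let $M_c$ be the matching assigned to $c$, with the edges that meet $W_c$ deleted. Each edge is deleted with probability $O(\gamma)$. By Azuma's inequality we may assume that every vertex is missed by $O(\gamma d)$ of the matchings $M_c$. Each $M_c$ still misses only $O(\gamma n)$ vertices.

As long as some $M_c$ misses two vertices $a,b\in T\setminus W_c$, we augment it along a path $aa_1a_2b_2b_1b$. The edges $a_1a_2$ and $b_2b_1$ will be in $M_c$, and the other three will be previously unused edges of $R$. There will be $O(\gamma nd)$ augmentations in all. Call a vertex \emph{busy} once it has been interior to at least $\sqrt\gamma\,d$ of the paths. There are always $O(\sqrt\gamma\,n)$ busy vertices, and we never use them as interior vertices again. Each vertex is an end of $O(\gamma d)$ paths, so it loses only $O(\sqrt\gamma\,d)$ edges of $R$. Thus at all times the unused part $R'$ of $R$ satisfies
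\begin{equation} d_{R'}(v)\ge\delta d/2\qquad\text{and}\qquad e_{R'}(A,B)\ge\delta r|A||B|/4 \label{reserve} \end{equation}
for all $v\in T$ and all $A,B$ as above.

To find the path, note that $a$ and $b$ each have at least $\delta n/5$ distinct neighbours in $R'$. All but $O(\sqrt\gamma\,n)$ of these lie on edges of $M_c$ with no busy end. Among such edges choose two disjoint sets, each of size $\lceil\delta^2n\rceil$. The first consists of edges $a_1a_2$ with $aa_1\in R'$, and the second of edges $b_1b_2$ with $bb_1\in R'$. By (\ref{reserve}), an edge of $R'$ joins some $a_2$ to some $b_2$, which completes the path.

When the process ends, give the edges of $M_c$ the colour $c$. Every ordinary colour now appears at every vertex of $S$.

\step{4}

Let $G_0$ be the graph of uncoloured edges on $S$. A vertex $v$ has degree $D-d_{F_0}(v)$ in $G_0$. In the odd case we modify $G_0$. If $w\in S$, then $w$ is isolated and we delete it. Otherwise we add a vertex $z$, and for each edge of $F_0$ we join $z$ to its end in $S$. In all cases $G_0$ is now $D$-regular, of even order $n'=n/2+O(L)$, and has multiplicity at most $4\delta D=D/(2L)$.

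Put $L'=(\log n')^{100}\le L$, and let $A\subseteq V(G_0)$ with $L'\le|A|\le n'/2$. If $|A|\le2\delta^2n$, each vertex of $A$ other than $z$ sends at least $D-r|A|-4\delta D\ge3D/4$ edges out of $A$. If $|A|>2\delta^2n$, both sides of the cut contain at least $\delta^2n$ vertices of $T$, and (\ref{reserve}) supplies at least $\delta^5rn^2/4$ edges. Either way the cut has at least $DL'/2$ edges.

By Theorem \ref{main}, $G_0$ is 1-factorizable. Give its 1-factors the $D$ reserved colours. If $z$ is present, give each 1-factor the colour of the edge of $F_0$ that corresponds to its edge at $z$. This completes the colouring of $G[S]$. \end{proof}

For bounded order we use compactness. Let $\omega$ be a weighting of the pairs from a fixed vertex set. We write $G_k\to\omega$ if $G_k$ is $d_k$-regular on this set, $d_k\to\infty$, and the multiplicity of each pair divided by $d_k$ tends to its weight. The \emph{support} of $\omega$ is the simple graph formed by the pairs of positive weight.

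\begin{lemma} Suppose that $G_k\to\omega$ on a set of even size, that every nontrivial odd cut has weight greater than 1, and that the support $\Gamma$ is not the Petersen graph. Then $G_k$ is 1-factorizable for all large $k$. \label{interior} \end{lemma}

\begin{proof} A regular graph on two or four vertices is 1-factorizable; on four vertices, disjoint pairs have equal multiplicities. So suppose there are at least six vertices. Then $\Gamma$ is connected. For otherwise a smallest component is even, and adding one vertex to it gives a nontrivial odd cut of weight 1.

If $M$ is a 1-factor of $\Gamma$ and $\eta>0$ is small, then $(1+\eta)\omega-\eta M$ satisfies the conditions of Theorem \ref{edmonds}, as does $\omega$. Averaging over $M$, we can write $\omega=\sum_M\lambda_MM$, where $M$ ranges over all 1-factors of $\Gamma$, $\sum_M\lambda_M=1$, and every $\lambda_M$ is positive. In particular, Theorem \ref{lovasz} applies to $\Gamma$.

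Only $o(d_k)$ edges of $G_k$ lie outside $\Gamma$, while every pair in $\Gamma$ has multiplicity $\Omega(d_k)$. Suppose that $\Gamma$ is bipartite. Its parts have equal sizes, so they contain equally many edges of $G_k$. Pair these edges, one from each part, and use Theorem \ref{lovasz}(i) to extend each pair to a 1-factor by edges of $\Gamma$. Removing these 1-factors leaves a regular bipartite graph, and we are done.

If $\Gamma$ is not bipartite, use Theorem \ref{lovasz}(ii) in the same way to remove the edges outside $\Gamma$, one 1-factor at a time. Let $G'$ be what remains, regarded as a vector of multiplicities. Then $G'-\sum_M\lfloor\lambda_Md_k\rfloor M$ is an integer weighting of $\Gamma$, with the same weight at all vertices and with entries $o(d_k)$. By Theorem \ref{lovasz}(ii) it lies in the lattice generated by the 1-factors. This lattice is fixed, so the coefficients can be chosen to be $o(d_k)$. Hence $G'$ is a nonnegative integer combination of 1-factors. \end{proof}

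\begin{proof}[Proof of Lemma \ref{small}] We may assume that $n\ge6$, so that $h\ge3$ and $n\le2h+2$. If the lemma fails, there is a sequence of counterexamples converging to a weighting $\omega_0$, all of whose weights are at most $1/h$.

Call a cut \emph{tight} if it is odd, is nontrivial and has weight 1. Call a set of $h$ vertices a \emph{core} if all its pairs have weight $1/h$. The calculation in (\ref{odd}) shows that every tight cut of $\omega_0$ has a core as one side.

Let $\omega$ be obtained from $\omega_0$ by contracting a side of a tight cut, any number of times. Each contracted vertex stands for an odd set of at least $h$ original vertices. It follows that every tight cut of $\omega$ again has a core as one side. Also the support $\Gamma$ of $\omega$ is not the Petersen graph. Indeed, with two contracted vertices there are at most four vertices in all. With at most one, the Petersen graph would have an original vertex whose three neighbours are original, and this would give $h\le3$ and $n\le8$.

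We prove the following by induction on the number of vertices of $\omega$: if $G_k\to\omega$ and no odd cut of $G_k$ has fewer than $d_k$ edges, then $G_k$ is 1-factorizable for all large $k$. By (\ref{odd}), the case $\omega=\omega_0$ is the desired contradiction.

If $\omega$ has no tight cut, Lemma \ref{interior} applies. Otherwise, define the \emph{excess} of a tight cut in a regular graph to be its size minus the degree. In $G_k$ the excesses are even, nonnegative and $o(d_k)$. We claim that by removing $o(d_k)$ 1-factors we can make some excess zero, while keeping all of them nonnegative.

The claim suffices. The other nontrivial odd cuts have weight greater than 1, so they remain larger than the degree. We pass to a subsequence on which the same cut has excess zero, and contract each of its sides in turn. By induction both resulting graphs are 1-factorizable for large $k$. Each 1-factor contains exactly one edge of the cut, so the two 1-factorizations fit together.

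To prove the claim, suppose that all excesses in the current graph are positive. It is enough to find a 1-factor with at most three edges in every tight cut and exactly three in some. Removing it keeps the excesses nonnegative and lowers their sum, so the process stops after $o(d_k)$ steps. During these steps all pairs in $\Gamma$ remain available. We regard 1-factors as sets of pairs.

By Theorem \ref{edmonds} applied to $\omega$, there is a 1-factor $M_0$ of $\Gamma$ with exactly one edge in each tight cut. For a core $S$, let $e_S$ be the edge of $M_0$ in $\partial S$. By the same theorem applied to the current graph, that graph has a 1-factor $M$ with at least three edges in some tight cut. We make two observations.

\begin{enumerate}[(a)]
\item \emph{If a 1-factor $M$ has at least five edges in $\partial S$, for a core $S$, then there is a 1-factor $M'$ with exactly three edges in $\partial S$, one of which is $e_S$. Among the pairs not inside $S$, it contains all of $M\cap M_0$ and is contained in $M\cup M_0$.}

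To see this, consider the paths in the alternating cycles of $M\mathbin{\triangle}M_0$ that leave $S$ and first return to it. At most one of them contains $e_S$, so at least two begin and end with edges of $M$. One of these two, say $P$, avoids the end of $e_S$ in $S$. Delete from $M_0$ its edges inside $S$, and exchange along $P$. Then match up the remaining $h-3$ vertices of $S$, which are pairwise adjacent in $\Gamma$.

\item \emph{If a 1-factor contains $e_S$, then it has no more edges in $\partial T$ than in $\partial S$, for every core $T$ that meets $S$.}

Suppose that $T\ne S$. Each vertex of $S$ sends weight exactly $1/h$ out of $S$. So $T=S-b+c$ for some vertices $b$ and $c$, and every edge of $\Gamma$ in $\partial S$ meets $b$ or $c$. If $e_S=bc$, the two counts are equal. Otherwise $e_S$ is not in $\partial T$, and the only edge that can be gained is the one at whichever of $b$ and $c$ is not on $e_S$.
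\end{enumerate}

If $M$ has at most three edges in every tight cut, we are done. Otherwise apply (a) to a core $S$ with at least five edges of $M$ in $\partial S$. If the resulting $M'$ has at least five edges in $\partial T$ for some core $T$, then $T$ is disjoint from $S$ by (b). In that case apply (a) to $M'$ and $T$. The new 1-factor contains $e_S$ and $e_T$, has three edges in $\partial T$, and has at most three in $\partial S$. At most two vertices lie outside $S\cup T$, so every core meets $S$ or $T$. By (b), this 1-factor is as required. \end{proof}

\end{document}
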